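# The price of online control of the false discovery rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** An online multiple testing procedure decides each hypothesis before it sees the next $p$-value, while the Benjamini–Hochberg (BH) procedure sees all of them at once. We determine how many of BH's discoveries an online procedure must lose. For standard rules such as LORD++ and SAFFRON, the worst-case answer is all of them. We prove three results.

(a) There are online $q$-values that control the false discovery rate (FDR) at every level and every time. On every sequence and every time window, their average over the discoveries of BH at level $\beta$ is essentially at most $\beta$.

(b) Up to an arbitrarily small change in $\alpha$, an online procedure with FDR at most $\alpha$ can recover a fraction $c(\beta)$ of these discoveries, for all $\beta$, exactly when $c$ lies below a nonincreasing convex $[0,1]$-valued function of area at most $\alpha$. At equal levels, the optimal fraction is **one half**.

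(c) Under marginal FDR control, the optimal fraction is $(1-\beta/\alpha)_+$. This guarantee is compatible with essentially matching BH on i.i.d. streams.

## 1 Introduction

The false discovery rate is the expected fraction of rejected hypotheses that are in fact null. When all the $p$-values are available together, the standard way to control it is the procedure of Benjamini and Hochberg [3]. In many applications the tests instead arrive in a stream, and each decision is immediate and final. Foster and Stine [8] introduced alpha-investing for this setting. Its descendants [1, 12, 17, 18] pay for each test out of an error budget that is refilled by discoveries.

Much is known about the validity of these rules, and much less about their power. Ramdas, Yang, Wainwright and Jordan [17] identified two failures on streams that change over time. In *alpha-death*, a long run of nulls exhausts the budget, so that later signals are missed. In *piggybacking*, a run of discoveries finances a later run of false ones. Their remedy was to change the error criterion by discounting the past. Later work approaches the power of BH by testing in batches [23], or by allowing acceptances to be reversed [7].

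This leaves the underlying question open. If the FDR keeps its usual definition, decisions are immediate, and nothing is assumed about where the signals lie or how strong they are, how close to BH can one come? We answer this question exactly, in the worst case over streams.

**Contributions and outline.** Section 2 sets up the problem and reviews earlier work.

1. **Online $q$-values.** Section 3 constructs numbers $q_t$, available at time $t$, such that rejecting when $q_t\le\alpha$ controls the FDR at level $\alpha$. Offline, *each* discovery of BH at level $\beta$ has adjusted $p$-value at most $\beta$. We show that online this remains true *on average*. The guarantee holds on every window regardless of what preceded it, so there is no alpha-death. Piggybacking is limited to logarithmically many errors.

2. **The exact price.** Section 4 characterizes the fractions of BH's discoveries that online procedures can guarantee. The impossibility half covers all randomized procedures, whether or not they use alpha-wealth.

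3. **Stationary streams.** Section 5 gives one procedure that has the optimal worst-case guarantee under marginal FDR control and essentially matches BH on i.i.d. streams.

Error control is exact in finite samples. The power bounds have an additive term of order $\log^3T$ with a large constant. Our aim is to find the limits of online testing, and we do not claim that the procedures are ready for practical use.

## 2 Problem setup

We observe $P_1,P_2,\ldots\in[0,1]$. Let $\mathcal H^0$ be the set of true nulls and let $\mathcal F^t=\sigma(P_1,\dots,P_t)$. An *online procedure* chooses $R_t\in\{0,1\}$ as a measurable function of $P_1,\dots,P_t$ and a random seed. The seed is independent of the whole sequence of $p$-values.

Write $\mathcal R=\{t:R_t=1\}$. Let $R[s,T]$ and $V[s,T]$ count the rejections and false rejections at times $s,\dots,T$, and abbreviate $R(T)=R[1,T]$ and $V(T)=V[1,T]$. Define
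$$
\mathrm{FDP}(T)=\frac{V(T)}{R(T)\vee1},\qquad \mathrm{FDR}(T)=\mathbb E[\mathrm{FDP}(T)],\qquad \mathrm{mFDR}(T)=\frac{\mathbb E[V(T)]}{\mathbb E[R(T)\vee1]}.
$$

Our positive results assume conditional super-uniformity:
$$
\Pr\{P_t\le x\mid\mathcal F^{t-1}\}\le x\qquad\text{for all }t\in\mathcal H^0,\ x\in[0,1]. \tag{1}
$$
Our negative results apply to every procedure that is valid *under independence*, meaning whenever the $p$-values are independent and the null ones are super-uniform.

For a window $I=\{s,\dots,T\}$ and $\beta\in(0,1)$, the discovery set of BH is
$$
B_\beta(I)=\{t\in I:P_t\le\beta k/|I|\},
$$
where $k\ge0$ is the largest integer for which this set has at least $k$ elements. It then has exactly $k$ elements. We write $B_\beta(T)$ when $s=1$.

**Definition.** A procedure *attains the profile* $c:(0,1)\to[0,1]$ if, for each $\beta$, there is a function $r_\beta(T)=o(T)$ such that
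$$
\mathbb E\,|\mathcal R\cap B_\beta(T)|\ \ge\ c(\beta)\,|B_\beta(T)|-r_\beta(T) \tag{2}
$$
for every $T$ and every fixed sequence of $p$-values. The expectation is over the seed.

Allowing an error of $o(T)$ makes our negative results stronger. Our procedures have polylogarithmic error, so their guarantees also apply when discoveries are sparse.

Standard rules attain only the zero profile. Consider a deterministic rule that rejects when $P_t\le\alpha_t$, with $\alpha_t<1$ chosen from the past. Suppose that $\sum_{t:P_t=1}\alpha_t<\infty$ on every sequence on which it never rejects. Alpha-investing, LORD++ and SAFFRON have this property because their initial wealth is finite. Supply $P_t=1$ when $\alpha_t\ge\beta/2$, and $P_t=\beta/2$ otherwise. The rule rejects nothing, and only finitely many $p$-values equal one. For large $T$, BH rejects all the others.

### 2.1 Summary of power guarantees in previous work

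| Reference | Streams considered | Guarantee |
|---|---|---|
| Javanmard and Montanari [12] | i.i.d. mixture | Lower bound on the power of LORD |
| Chen and Arias-Castro [6] | Sparse static model | LORD matches BH to first order |
| Ao et al. [2] | i.i.d., with posterior null probabilities supplied | Regret $O(\sqrt T)$, or $O(\log^2T)$ in the discrete case |
| Hao et al. [11] | Nulls followed by signals | Order $\sqrt T$ additional discoveries, with asymptotic FDR control |
| This paper | Every sequence and window | Optimal fraction of BH's discoveries, with exact FDR control |

The closest work in motivation is [11]. It shows that rules with summable levels can miss linearly many signals after a run of nulls, and it randomly perturbs a virtual baseline rule to recover some of them. Other approaches to alpha-death control a smoothed decaying-memory criterion [19] or use feedback on the realized FDP [24]. Estimated local false discovery rates are used for online testing in [10]. SupLORD [22] controls the FDR at stopping times under conditional super-uniformity, but has no power guarantee. We know of no earlier FDR procedure that is proved to attain a positive profile, apart from trivial ones such as rejecting everything with probability $\alpha$.

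Our construction borrows several ideas. Choosing a forecast so that a weighted family of checks cannot grow is defensive forecasting [21]. The multiplicative update is that of [5], and weights that start at different times come from [9]. We compare false discoveries with spent levels through a supermartingale, as in [14, 22]. Nie and Wu [16] showed that randomizing the level can be optimal for offline FDR control. Related problems in online learning include prediction with very small loss [13] and learning under return-on-investment constraints [4].

## 3 Online $q$-values

Fix $\epsilon\in(0,1/4]$, and set $\eta=\epsilon/5$ and $\pi_t=1/(t(t+1))$. Throughout,
$$
\Delta(T)=C\epsilon^{-6}\log^3(T+2),
$$
where $C$ is a universal constant that may change between appearances.

The construction has two parts. A deterministic *forecaster* gives each hypothesis a score that plays the role of a local false discovery rate. A random *gate* turns these scores into valid $q$-values, a name we take from [20].

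### 3.1 The forecaster

A *comparator* is a pair $e=(s,j)$ of integers with $s\ge1$ and $j\ge0$. At time $t$ it uses the threshold $u_{e,t}=(1+\epsilon)^{-j}\mathbf 1\{t\ge s\}$. Its prior weight is $\nu_e=\pi_s\pi_{j+1}$, and these weights sum to one.

The forecaster keeps a weight $v_t(e)$ for each comparator and a weight $w_t(\ell)$ for each level $\ell\in[0,1]$. Initially $v_1(e)=\nu_e$ and $w_1(\ell)=\pi_1$. At time $t$, define
$$
D_t(p)=\sum_e v_t(e)\mathbf 1\{p\le u_{e,t}\},\qquad S_t(\ell)=\int_\ell^1w_t(x)\,dx,
$$
$$
f_t(p)=\min\{\ell\in[0,1]:S_t(\ell)\le D_t(p)\}. \tag{3}
$$
The function $f_t$ is nondecreasing and depends only on the past. The *score* of hypothesis $t$ is $z_t=f_t(P_t)$.

Let $a_t(\ell)$ be the length of the interval $\{p\in[0,1]:f_t(p)\le\ell\}$. Then $z_t\le\ell$ implies $P_t\le a_t(\ell)$, so $a_t(\ell)$ is the testing level spent by thresholding the scores at $\ell$. The weights are updated by
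$$
\begin{aligned}
v_{t+1}(e)&=v_t(e)\big[1+\eta\,(z_t\mathbf 1\{P_t\le u_{e,t}\}-u_{e,t})\big],\\
w_{t+1}(\ell)&=w_t(\ell)\big[1+\eta\,(a_t(\ell)-\ell\,\mathbf 1\{z_t\le\ell\})\big]+\pi_{t+1}.
\end{aligned} \tag{4}
$$
For use in Section 5 we also allow the input $P_t=\infty$, which receives the score $1$.

A comparator gains weight when its discoveries receive scores that are too large. A level gains weight when it spends more than it earns. Rule (3) balances these two pressures, whatever the next $p$-value turns out to be.

**Lemma 1.** *For every input sequence and all $s\le T$, the following hold.*

*(a) For every $u\in[0,1]$,*
$$
\sum_{t=s}^Tz_t\mathbf 1\{P_t\le u\}\le(1+2\epsilon)\,u\,(T-s+1)+\Delta(T).
$$

*(b) We have $\int_0^1w_{T+1}(\ell)\,d\ell\le2$, and for every $\ell\in[0,1]$,*
$$
(1-\eta)\sum_{t=s}^Ta_t(\ell)\le(1+\eta)\,\ell\sum_{t=s}^T\mathbf 1\{z_t\le\ell\}+\frac1\eta\log\frac{w_{T+1}(\ell)}{\pi_s}.
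$$

### 3.2 The gate

Part (b) says that most levels overspend by at most a logarithmic amount on any window. This is harmless once there are many discoveries, but it can ruin the FDR when there are few. We therefore start reporting at a randomly chosen would-be discovery. Any given time is then unlikely to fall in the short vulnerable period that follows the start.

The seed consists of independent variables $U\sim\mathrm{Unif}[0,1]$ and $\xi_t\sim\mathrm{Bernoulli}(\theta_t)$, where
$$
\theta_t=\frac{\epsilon^6}{11000\,\lambda_t^3},\qquad \lambda_t=\log\frac1{\pi_{t+1}}>1.
$$
With the convention $\min\emptyset=1$, put
$$
G_t=\min\{z_s:s<t,\ \xi_s=1\},\qquad h_t=z_t\vee G_t,\qquad q_t=(1+\epsilon)h_t+\epsilon(2+U). \tag{5}
$$
The shift by $U$ avoids the exceptional levels at which $w$ is large.

**Theorem 1.** *Fix $\alpha\in(0,1]$ and let $R_t=\mathbf 1\{q_t\le\alpha\}$. In (a) and (b), assume (1), and let $\tau$ be any finite stopping time of $(\mathcal F^t)$.*

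*(a) We have $\mathrm{FDR}(\tau)\le\alpha$, $\mathrm{mFDR}(\tau)\le\alpha$, and $\Pr\{\mathrm{FDP}(\tau)>\alpha\}\le\epsilon$.*

*(b) For any $\zeta\in(0,1)$, with probability at least $1-\zeta$,*
$$
V[s,\tau]\le\alpha R[s,\tau]+\frac{17}\epsilon\log\frac{6\tau(\tau+1)}{\epsilon\zeta}\qquad\text{for all }s\le\tau.
$$

*(c) For every fixed sequence of $p$-values, every window $I$ ending at $T$, and every $\beta\in(0,1)$,*
$$
\mathbb E\sum_{t\in B_\beta(I)}q_t\le(\beta+6\epsilon)\,|B_\beta(I)|+\Delta(T).
$$

By Markov's inequality, part (c) gives
$$
\mathbb E\,|B_\beta(I)\setminus\mathcal R|\le\frac{(\beta+6\epsilon)|B_\beta(I)|+\Delta(T)}{\alpha}. \tag{6}
$$
For example, with $\epsilon$ small, testing online at level $0.1$ recovers about $90\%$ of the discoveries that BH makes at level $0.01$, on any window where those discoveries outnumber $\Delta(T)$ sufficiently. The procedure knows neither the window nor $\beta$. Bound (6) also limits the number of *true* discoveries of BH that are missed.

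Part (b) addresses piggybacking. The decaying-memory counts of [17] give time $t$ the weight $\delta^{\tau-t}$, and so they are convex combinations of the window counts. They therefore satisfy the inequality in (b) for all decay parameters $\delta\in(0,1]$ simultaneously.

Error control rests on the next lemma, which we state for general decisions $Y_t$. We call a time with $Y_t=1$ a *virtual discovery*.

**Lemma 2.** *Assume (1). Fix $\alpha\in(0,1]$ and a finite stopping time $\tau$ of $(\mathcal F^t)$, and set*
$$
\ell=\frac{\alpha-\epsilon(2+U)}{1+\epsilon}. \tag{7}
$$
*Let $a_t\in[0,1]$ be determined by $(U,P_1,\dots,P_{t-1})$, and let $Y_t\in\{0,1\}$ be determined by $(U,P_1,\dots,P_t)$. Suppose that $Y_t\le\mathbf 1\{P_t\le a_t\}$, and that $Y_t=0$ when $\ell<0$. Suppose also that some $W\ge1$, determined by $U$ and the $p$-values, satisfies $\mathbb EW\le5/\epsilon$ and, when $\ell\ge0$,*
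$$
(1-\eta)\sum_{t=s}^\tau a_t\le(1+\eta)\,\ell\sum_{t=s}^\tau Y_t+\frac2\eta\log\frac W{\pi_s}\qquad\text{for all }s\le\tau. \tag{8}
$$
*Let $\sigma$ be the first time with $Y_t=\xi_t=1$. Then the decisions $R_t=Y_t\mathbf 1\{t>\sigma\}$ satisfy conclusions (a) and (b) of Theorem 1.*

## 4 The exact price of testing online

We can now state the main result.

**Theorem 2.** *Let $\alpha\in(0,1)$.*

*(a) Let $g:[0,1]\to[0,1]$ be convex and nonincreasing, with $\int_0^1g<\alpha$. There is an online procedure that attains $g$ and has $\mathrm{FDR}(\tau)\le\alpha$ under (1), at every finite stopping time of $(\mathcal F^t)$. More precisely, with $\epsilon=(\alpha-\int_0^1g)/6$, it satisfies*
$$
\mathbb E\,|\mathcal R\cap B_\beta(I)|\ge g(\beta)\,|B_\beta(I)|-\Delta(T)/\beta
$$
*for every fixed sequence, every $\beta\in(0,1)$, and every window $I$ ending at $T$.*

*(b) Suppose that an online procedure has $\mathrm{FDR}(T)\le\alpha$ for all $T$ under independence, and attains a profile $c$. Then $c\le g$ for some convex nonincreasing $g:[0,1]\to[0,1]$ with $\int_0^1g\le\alpha$.*

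**Corollary 1.** *Let $\alpha,\beta\in(0,1/2]$. Among online procedures that control the FDR at level $\alpha$, the supremum of the attainable values of $c(\beta)$ is*
$$
1-\frac{\beta}{2\alpha}\quad\text{if }\beta\le\alpha,\qquad\qquad\frac{\alpha}{2\beta}\quad\text{if }\beta\ge\alpha.
$$
*In particular, it equals $1/2$ when $\beta=\alpha$.*

**Intuition.** Suppose that a procedure rejects hypotheses with local false discovery rate $x$ with probability $y(x)$. A stream can make the hypotheses with larger $x$ vastly more numerous. The FDP then equals the largest $x$ at which the procedure rejects in bulk, and its expectation is at least $\int y$. Meanwhile BH rejects any mixture whose *average* $x$ is at most $\beta$, so the guaranteed fraction is the convex envelope of $y$ at $\beta$. The difficulty is to impose both constraints with a single stream.

The procedure in part (a) thresholds $q_t$ at a random level. It uses the fact that the FDR is an average over runs. The marginal FDR does not permit this, and for it the fixed level of Theorem 1 is optimal.

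**Theorem 3.** *Let $\alpha\in(0,1)$. Suppose that an online procedure has $\mathrm{mFDR}(T)\le\alpha$ for all $T$ under independence, and attains $c$. Then $c(\beta)\le(1-\beta/\alpha)_+$ for every $\beta$.*

By (6), this bound is approached as $\epsilon\to0$.

## 5 Matching BH on stationary streams

Worst-case protection need not cost power in the usual i.i.d. model. We combine the forecaster with a plug-in estimate of the BH threshold, and switch the estimate off if it ever overspends.

Let $4\epsilon<\alpha\le1$ and $\ell_0=(\alpha-3\epsilon)/(1+\epsilon)$. For $t\ge2$, let $\widehat F_{t-1}$ be the empirical distribution function of $P_1,\dots,P_{t-1}$, and put
$$
d_t=\sqrt{\frac{\log(2/(\epsilon\pi_t))}{2(t-1)}}.
$$
Let $b_t^*$ be the largest $u\in[0,1]$ with $u\le\ell_0(\widehat F_{t-1}(u)-d_t)$. Set $b_t^*=0$ if there is no such $u$, or if $t=1$. Starting from $x_1=\pi_1$, define
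$$
b_t=b_t^*\,\mathbf 1\Big\{\max_{s\le t}x_s\le1/\epsilon\Big\},\qquad x_{t+1}=x_t\big[1+\eta\,(b_t-\ell_0\mathbf 1\{P_t\le b_t\})\big]+\pi_{t+1}.
$$

Run the forecaster on the inputs $P'_t$, where $P_t'=P_t-b_t$ if $P_t>b_t$, and $P_t'=\infty$ otherwise. Let $z_t$ be its scores. With $\ell$ as in (7), set $Y_t=1$ if $P_t\le b_t$ or $z_t\le\ell$, and $Y_t=0$ otherwise. Finally, apply the gate of Lemma 2.

**Theorem 4.** *This procedure satisfies conclusions (a) and (b) of Theorem 1. On every fixed sequence and every window $I$ ending at $T$,*
$$
\mathbb E\,|B_\beta(I)\setminus\mathcal R|\le\frac{(\beta+2\epsilon)|B_\beta(I)|+\Delta(T)}{\alpha-4\epsilon}.
$$
*If the $p$-values are i.i.d. from any distribution, then with probability at least $1-2\epsilon$ we have $|B_\beta(T)\setminus\mathcal R|=o(T)$ for every $\beta<\alpha-4\epsilon$.*

## 6 Proofs

We use three elementary facts.

First, $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, and $(y-y')^2\le y+y'$ for $y,y'\in[0,1]$. Hence, for $y_t,y'_t\in[0,1]$,
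$$
\prod_t\big(1+\eta(y_t-y'_t)\big)\le\Lambda\quad\Longrightarrow\quad(1-\eta)\sum_ty_t\le(1+\eta)\sum_ty'_t+\frac{\log\Lambda}\eta. \tag{9}
$$

Second, $\rho:=(1+\eta)/(1-\eta)$ satisfies $\rho^2\le1+\epsilon$, because $2\log\rho\le4\eta/(1-\eta^2)\le0.81\epsilon\le\log(1+\epsilon)$.

Third, fix any binary sequence $(Y_t)$, and let $\sigma$ be the first time with $Y_t=\xi_t=1$. Since $\theta_t\ge\theta_T$ for $t\le T$, comparison with a geometric variable gives
$$
\mathbb E\,\#\{t\le T\wedge\sigma:Y_t=1\}\le1/\theta_T\le\Delta(T). \tag{10}
$$

### 6.1 Proof of Lemma 1

All weights remain positive. Consider the potential $\Phi_t=\sum_ev_t(e)+\int_0^1w_t$. By (4),
$$
\frac{\Phi_{t+1}-\Phi_t-\pi_{t+1}}\eta=\Big[\int_0^1w_t(\ell)a_t(\ell)\,d\ell-\sum_ev_t(e)u_{e,t}\Big]+\Big[z_tD_t(P_t)-\int_{z_t}^1\ell\,w_t(\ell)\,d\ell\Big].
$$
The first bracket is nonpositive, since Fubini's theorem and (3) give
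$$
\int_0^1w_t(\ell)a_t(\ell)\,d\ell=\int_0^1S_t(f_t(p))\,dp\le\int_0^1D_t(p)\,dp=\sum_ev_t(e)u_{e,t}.
$$
The second bracket is clearly nonpositive if $z_t=0$. If $z_t>0$, continuity of $S_t$ and minimality in (3) give $D_t(P_t)=S_t(z_t)$. Then
$$
z_tD_t(P_t)=z_t\int_{z_t}^1w_t(\ell)\,d\ell\le\int_{z_t}^1\ell\,w_t(\ell)\,d\ell.
$$
Thus $\Phi_{t+1}\le\Phi_t+\pi_{t+1}$. Since $\Phi_1=1+\pi_1$, we obtain $\Phi_t\le2$ for all $t$.

**Part (b).** The integral bound follows from $\Phi_{T+1}\le2$. Since $w_s(\ell)\ge\pi_s$, we have
$$
w_{T+1}(\ell)\ge\pi_s\prod_{t=s}^T\big[1+\eta(a_t(\ell)-\ell\mathbf 1\{z_t\le\ell\})\big].
$$
Now apply (9).

**Part (a).** Put $n=T-s+1$, and let $u'=(1+\epsilon)^{-j}$ be the smallest grid value that is at least $u\vee(1/n)$. Then $u'n\le(1+\epsilon)(un+1)$ and $j\le2\epsilon^{-1}\log T$. For $e=(s,j)$, apply (9) to the bound $v_{T+1}(e)\le2$, and drop the nonnegative terms with $t<s$ on the left. This yields
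$$
\sum_{t=s}^Tz_t\mathbf 1\{P_t\le u'\}\le\rho\,u'n+\frac{\log(2/\nu_e)}{\eta(1-\eta)}.
$$
We have $\rho(1+\epsilon)\le(1+\epsilon)^{3/2}\le1+2\epsilon$, and the remaining terms are at most $\Delta(T)$. ∎

### 6.2 Proof of Lemma 2

If $\alpha<2\epsilon$ there are no rejections, so assume that $\alpha\ge2\epsilon$.

**A bound on every window.** With empty products equal to one, define
$$
N_T=\sum_{s\ge1}\pi_s\prod_{t=s}^T\big[1+\eta\,\mathbf 1\{t\in\mathcal H^0\}(Y_t-a_t)\big].
$$
Conditionally on $U$, assumption (1) makes this a nonnegative supermartingale with $N_0=1$. Hence $\mathbb EN_\tau\le1$. Put $Z=W+N_\tau$, so that $Z\ge1$ and $\mathbb EZ\le6/\epsilon$. Note that $Z$ does not depend on $(\xi_t)$.

Apply (9) to the $s$-th summand of $N_\tau$, and then use (8). When $\ell\ge0$, this gives for all $s\le\tau$
$$
\sum_{t\in[s,\tau]\cap\mathcal H^0}Y_t\le\rho^2\ell\sum_{t=s}^\tau Y_t+\frac{2\rho+1}{\eta(1-\eta)}\log\frac Z{\pi_s}.
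$$
Here $\rho^2\ell\le\alpha-2\epsilon$, and the coefficient of the logarithm is at most $\kappa:=17/\epsilon$. Therefore
$$
\sum_{t\in[s,\tau]\cap\mathcal H^0}Y_t\le(\alpha-2\epsilon)\sum_{t=s}^\tau Y_t+\kappa\log\frac Z{\pi_s}\qquad\text{for all }s\le\tau. \tag{11}
$$
This also holds when $\ell<0$, since then all $Y_t$ vanish.

The actual rejections in $[s,\tau]$ are the virtual discoveries in $[s\vee(\sigma+1),\tau]$. Conclusion (b) therefore follows from (11) and the bound $\Pr\{Z>6/(\epsilon\zeta)\}\le\zeta$.

**Averaging over the gate.** Let $X=(V(\tau)-(\alpha-\epsilon)R(\tau))_+$. We show that $\mathbb EX\le\epsilon^2$.

Condition on $U$ and all the $p$-values. This fixes $\tau$, $Z$, and the virtual discovery times $t_1<\dots<t_r\le\tau$. Put $H=1+\log Z$. We have $X=0$ unless $\sigma=t_i$ for some $i<r$. The event $\{\sigma=t_i\}$ has conditional probability at most $\theta_{t_i}$, and on it $R(\tau)=r-i$. Use (11) with $s=t_i+1$, together with $\log(Z/\pi_{t_i+1})\le\lambda_{t_i}H$. We obtain
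$$
\mathbb E[X\mid U,P]\le\sum_{i<r}\theta_{t_i}\big(\kappa H\lambda_{t_i}-\epsilon(r-i)\big)_+.
$$

Write $\theta=\epsilon^6/11000$ and $A=\kappa H/\epsilon$. The term with $r-i=k$ vanishes unless $\lambda_{t_i}>k/A$. It is therefore at most $\theta\kappa H\min\{1,A^2/k^2\}$. Since $\sum_{k\ge1}\min\{1,A^2/k^2\}\le2A$, we get
$$
\mathbb E[X\mid U,P]\le2\theta\kappa^2H^2/\epsilon.
$$
Finally, $H^2\le2Z$, so $\mathbb EH^2\le12/\epsilon$. Hence $\mathbb EX\le24\cdot17^2\,\theta/\epsilon^4\le\epsilon^2$.

**Conclusion (a).** We have $V(\tau)\le(\alpha-\epsilon)R(\tau)+X$, and thus $\mathrm{FDP}(\tau)\le\alpha-\epsilon+X$. Taking expectations in these two inequalities bounds the mFDR and the FDR by $\alpha$. Moreover, $\Pr\{\mathrm{FDP}(\tau)>\alpha\}\le\Pr\{X>\epsilon\}\le\epsilon$. ∎

### 6.3 Proof of Theorem 1

Let $\ell$ be as in (7), so that $\ell<1$. Then $q_t\le\alpha$ exactly when $z_t\le\ell$ and some $s<t$ has $z_s\le\ell$ and $\xi_s=1$. This is the procedure of Lemma 2 with $Y_t=\mathbf 1\{z_t\le\ell\}$.

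When $\ell\ge0$, take $a_t=a_t(\ell)$ and $W=1+w_{\tau+1}(\ell)$. Otherwise take $a_t=0$ and $W=1$. Lemma 1(b) gives (8). The function $w_{\tau+1}$ depends only on the $p$-values, while $\ell$ is independent of them and has density at most $(1+\epsilon)/\epsilon$. Therefore
$$
\mathbb E\big[w_{\tau+1}(\ell)\mathbf 1\{\ell\ge0\}\big]\le2(1+\epsilon)/\epsilon. \tag{12}
$$
Thus $\mathbb EW\le5/\epsilon$, and Lemma 2 proves (a) and (b).

For (c), fix the $p$-values and write $B=B_\beta(I)$. Apply (10) to $Y_t=\mathbf 1\{z_t\le x\}$ for each $x\in[0,1)$. This gives
$$
\mathbb E\sum_{t\le T}(h_t-z_t)=\int_0^1\mathbb E\,\#\{t\le T:z_t\le x<G_t\}\,dx\le\Delta(T).
$$
Combining this with Lemma 1(a) at $u=\beta|B|/|I|$, we find
$$
\mathbb E\sum_{t\in B}h_t\le(1+2\epsilon)\beta|B|+\Delta(T). \tag{13}
$$
Since $q_t\le h_t+4\epsilon$, part (c) follows. ∎

### 6.4 Proof of Theorem 2(a)

Define $\tilde g(x)=g(x/(1+2\epsilon))$ on $[0,1+2\epsilon]$. Draw a further independent uniform variable $U'$, and set
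$$
L=\sup\{x\in[0,1]:\tilde g(x)\ge U'\},\qquad\sup\emptyset=0.
$$
Then $\Pr\{L\ge x\}\ge\tilde g(x)\ge\Pr\{L>x\}$ for $x\in[0,1]$. The procedure rejects when $q_t\le L+4\epsilon$.

Given $L$, its FDR is at most $L+4\epsilon$. This follows from Theorem 1(a), and is trivial if $L+4\epsilon>1$. Hence
$$
\mathrm{FDR}(\tau)\le\int_0^1\tilde g+4\epsilon\le\int_0^1g+6\epsilon=\alpha.
$$

The procedure rejects whenever $h_t\le L$. So, with $B=B_\beta(I)$, we have $\mathbb E|\mathcal R\cap B|\ge\mathbb E\sum_{t\in B}\tilde g(h_t)$. At the interior point $x_0=(1+2\epsilon)\beta$, take a supporting line
$$
\tilde g(x)\ge g(\beta)-m(x-x_0),\qquad m\ge0.
$$
Evaluating it at $x=0$ shows that $m\le1/x_0\le1/\beta$. Summing over $B$ and using (13) proves the claim. ∎

### 6.5 Proof of Theorem 2(b)

**Blocks.** For $x,u\in(0,1)$ and $m>0$, put $\psi=u/(x+u(1-x))$. A *block* with parameters $(x,u,m)$ consists of $\lceil m/\psi\rceil$ hypotheses, each independently non-null with probability $(1-x)\psi$. A non-null $p$-value equals $u$. A null $p$-value equals $u$ with probability $u$, and equals $1$ otherwise, so it is super-uniform.

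Call a $p$-value *small* if it is less than $1$. Each $p$-value in the block is small with probability
$$
(1-x)\psi+\big(1-(1-x)\psi\big)u=(1-x)\psi+x\psi=\psi.
$$
Given the $p$-values, a hypothesis is therefore null with probability $x$ if its $p$-value is small, and with probability $1$ otherwise. As $m\to\infty$, the block contains $m(1+o_P(1))$ small $p$-values. Its length is at least $mx/u$ and at most $1+m\min\{1,x+u\}/u$.

Fix $K\ge2$, and let $x_k=k/(K+1)$ for $k=1,\dots,K$. Call $(\mu,\beta)$ *feasible* if $\mu\in\mathbb R^K$ is a probability vector with positive entries and $\sum_k\mu_kx_k<\beta<1$.

**Claim.** *For any feasible pairs $(\mu^i,\beta_i)$, $i=1,\dots,M$, and any $\delta>0$, there are $1\ge y_1\ge\dots\ge y_K\ge0$ such that*
$$
\frac1{K+1}\sum_ky_k\le\alpha+\delta,\qquad\sum_k\mu^i_ky_k\ge c(\beta_i)-\delta\quad\text{for every }i. \tag{14}
$$

We prove the claim in Steps 1–4 and deduce the theorem in Step 5.

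**Step 1: the stream.** We choose parameters in the following order: a small $\gamma\le1/2$, a large integer $J$, a small $u$, and a large $n$. The number $u\le1/2$ is chosen so that
$$
u<\frac{x_1}{MJ+1},\qquad\sum_k\mu^i_kx_k+3u<\beta_i\quad\text{for every }i. \tag{15}
$$

The stream consists of $MJ$ *episodes*. Episode $j$ has an index $i(j)\in\{1,\dots,M\}$, and each index is used $J$ times. Put $u_j=u^j$. In episode $j$, a block of *type* $k$ has parameters $(x_k,u_j,n\mu_k^{i(j)})$.

Each episode opens with a block of type $K$. After a block of type $k>1$, an independent coin decides whether the episode continues with a block of type $k-1$, which happens with probability $\gamma$, or ends. Thus type $k$ is reached with probability $\gamma^{K-k}$. An episode is *complete* if it reaches type $1$.

Given the coins and the null labels, the length $T$ of the stream is fixed, the $p$-values are independent, and the null ones are super-uniform. Averaging the FDR guarantee over the coins and labels gives
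$$
\mathbb E[\mathrm{FDP}(T)]\le\alpha. \tag{16}
$$

**Step 2: what BH rejects.** Condition on coins for which episode $j$ is complete. Let $T_j$ be its last time, and write $i=i(j)$. The bounds on block lengths and the inequality $\sum_{j'<j}u_j/u_{j'}\le2u$ give
$$
nx_1\le u_jT_j\le n\Big(\sum_k\mu_k^ix_k+3u\Big)+O(1),
$$
where $O(1)$ does not depend on $n$.

The episode contains $n(1+o_P(1))$ small $p$-values, all equal to $u_j$. By (15), with probability tending to one, $B_{\beta_i}(T_j)$ contains all of them.

It contains nothing else. Indeed, BH never rejects a $p$-value equal to $1$. With probability tending to one, the whole stream has at most $(MJ+1)n$ small $p$-values. The BH threshold is then at most $(MJ+1)u_j/x_1$, which is less than $u_{j-1}$ by (15). This excludes all earlier episodes.

Let $A_{jk}\in[0,1]$ be the fraction of the small $p$-values in block $k$ of episode $j$ that the procedure rejects. Set $A_{jk}=0$ if the block is absent or has no small $p$-values. Apply (2) at time $T_j$, average over the $p$-values, and divide by $n$. Since $T_j$ is of order $n$, we obtain
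$$
\sum_k\mu^i_k\,\mathbb E[A_{jk}\mid\text{episode }j\text{ is complete}]\ge c(\beta_i)-o(1)\qquad(n\to\infty).
$$

We now use that the procedure is online. Given that block $k$ is reached, $A_{jk}$ is independent of the later coins. The conditional expectation above therefore equals $\mathbb E[A_{jk}]/\gamma^{K-k}$. Define
$$
m_k=J\gamma^{K-k},\qquad\bar A_{ik}=\frac1{m_k}\sum_{j:\,i(j)=i}A_{jk}.
$$
Averaging over the episodes with index $i$ gives
$$
\sum_k\mu^i_k\,\mathbb E[\bar A_{ik}]\ge c(\beta_i)-o(1). \tag{17}
$$

**Step 3: the vector $y$.** Let $E_k$ be the event that $\bar A_{ik}\ge\sqrt\gamma$ for some $i$, and define
$$
y_k=\Pr(E_k\cup\dots\cup E_K).
$$
Let $N_{ik}$ be the number of type-$k$ blocks in episodes with index $i$. It is binomial with mean $m_k$, and $\bar A_{ik}\le N_{ik}/m_k$. Hence
$$
\bar A_{ik}\le\sqrt\gamma+\mathbf 1_{E_k}+|N_{ik}/m_k-1|.
$$
Taking expectations gives $\mathbb E\bar A_{ik}\le\sqrt\gamma+y_k+m_1^{-1/2}$. By (17),
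$$
\sum_k\mu_k^iy_k\ge c(\beta_i)-\sqrt\gamma-m_1^{-1/2}-o(1). \tag{18}
$$

**Step 4: the cost in FDR.** Let $\mathcal G$ be the event that $N_{ik}\le2m_k$ for all $i,k$, and that every block has between half and twice its nominal number $n\mu_k^{i(j)}$ of small $p$-values. By Chebyshev's inequality, $\Pr(\mathcal G^c)\le MK/m_1+o(1)$. Write $\mu_*=\min_{i,k}\mu^i_k$.

On $\mathcal G\cap E_k$, the procedure makes at least $\sqrt\gamma\,m_kn\mu_*/2$ rejections. The only hypotheses with conditional null probability below $x_k$ are the small ones in blocks of type $k'<k$. They number at most
$$
4nM\sum_{k'<k}m_{k'}\le8M\gamma\,m_kn.
$$
They thus form at most a fraction $16M\sqrt\gamma/\mu_*$ of the rejections.

Given the coins, the $p$-values and the seed, the expected FDP is the average conditional null probability of the rejected hypotheses. On $\mathcal G\cap E_k$ it is therefore at least $x_k-16M\sqrt\gamma/\mu_*$.

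Let $k^*$ be the largest $k$ for which $E_k$ occurs, with $k^*=0$ and $x_0=0$ if none does. Then $\mathbb E[x_{k^*}]=\sum_ky_k/(K+1)$. By (16),
$$
\frac1{K+1}\sum_ky_k\le\alpha+\frac{16M\sqrt\gamma}{\mu_*}+\frac{MK}{m_1}+o(1). \tag{19}
$$
Take $\gamma$ small, then $J$ large so that $m_1$ is large, then $u$ as in (15), and then $n$ large. Inequalities (18) and (19) prove the claim.

**Step 5: the convex envelope.** The constraints in (14) are closed and $[0,1]^K$ is compact. By the finite intersection property, a single vector $y$ satisfies (14) with $\delta=0$ for all feasible pairs. For $x\in[x_1,1]$, define
$$
g_K(x)=\min\Big\{\sum_k\mu_ky_k:\ \mu\text{ a probability vector},\ \sum_k\mu_kx_k\le x\Big\}.
$$
This function is convex, nonincreasing and $[0,1]$-valued. Since $g_K(x_k)\le y_k$, we have $\int_{x_1}^1g_K\le\alpha$.

If $\beta\in(x_1,1)$, every probability vector with mean at most $\beta$ is a limit of positive probability vectors with mean less than $\beta$. Hence $c(\beta)\le g_K(\beta)$.

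Extend $g_K$ as a constant to the left of $x_1$, and let $K\to\infty$. By Helly's selection theorem, a subsequence converges pointwise. Its limit $g$ is convex and nonincreasing on $(0,1]$, and $g\ge c$ on $(0,1)$. Bounded convergence gives $\int_0^1g\le\alpha$. Setting $g(0)=g(0+)$ completes the proof. ∎

### 6.6 Proof of Corollary 1

Let $g$ be as in Theorem 2(b). For $x\le1/2$, Jensen's inequality gives $2x\,g(x)\le\int_0^{2x}g\le\alpha$.

**Case 1: $\beta\ge\alpha$.** We obtain $g(\beta)\le\alpha/(2\beta)$. To approach this value, apply Theorem 2(a) to $g(x)=(\alpha'/\beta)(1-x/(2\beta))_+$, which has area $\alpha'$, and let $\alpha'\uparrow\alpha$.

**Case 2: $\beta\le\alpha$.** We have $g(0)\le1$ and $g(\alpha)\le1/2$. By convexity, $g(\beta)\le1-\beta/(2\alpha)$. To approach this value, use $g(x)=(1-x/(2\alpha'))_+$ with $\alpha'\uparrow\alpha$. ∎

### 6.7 Proof of Theorem 3

Fix $x\in(\alpha\vee\beta,1)$ and $u\in(0,\beta)$. Present a block with parameters $(x,u,n)$, as defined in Section 6.5, and let $T_1$ be its length. Averaging the mFDR guarantee over the null labels gives
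$$
x\,\mathbb ER(T_1)\le\mathbb EV(T_1)\le\alpha\,(\mathbb ER(T_1)+1).
$$
Thus $\mathbb ER(T_1)\le\alpha/(x-\alpha)$, uniformly in $n$.

Now append $m=\lceil n(x+2u-\beta)/(\beta-u)\rceil$ $p$-values equal to zero. The block has $N=n(1+o_P(1))$ small $p$-values, and $uT_1\le n(x+u)+1$. With probability tending to one, $u(T_1+m)\le\beta(N+m)$, so BH rejects all $N+m$ small $p$-values. The procedure makes at most $m+O(1)$ rejections in expectation. Therefore (2) implies
$$
c(\beta)\le\lim_{n\to\infty}\frac m{n+m}=\frac{x+2u-\beta}{x+u}.
$$
Let $u\downarrow0$ and $x\downarrow\alpha\vee\beta$. ∎

### 6.8 Proof of Theorem 4

Note that $0<\alpha-4\epsilon\le\ell_0\le\ell<1$.

**Validity.** An input $P'_t=\infty$ has score $1>\ell$. Hence $Y_t=\mathbf 1\{P_t\le b_t\}+\mathbf 1\{z_t\le\ell\}$, and $Y_t=1$ implies
$$
P_t\le a_t:=\min\{1,b_t+a_t(\ell)\}.
$$
Once $x_t$ exceeds $1/\epsilon$, its multiplicative factors are at most one from then on. So $x_t\le2/\epsilon+1$ for all $t$. As in the proof of Lemma 1(b),
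$$
(1-\eta)\sum_{t=s}^\tau b_t\le(1+\eta)\ell_0\sum_{t=s}^\tau\mathbf 1\{P_t\le b_t\}+\frac1\eta\log\frac{x_{\tau+1}}{\pi_s}.
$$
Adding Lemma 1(b) gives (8) with $W=1+w_{\tau+1}(\ell)+x_{\tau+1}$. The inputs $P'_t$ do not depend on $U$, so (12) still holds. Thus $\mathbb EW\le4+4/\epsilon\le5/\epsilon$, and Lemma 2 applies.

**Fixed sequences.** Let $B=B_\beta(I)$. If $t\in B$ and $Y_t=0$, then $P'_t\le P_t\le\beta|B|/|I|$ and $z_t>\ell_0$. By Lemma 1(a), there are at most $((1+2\epsilon)\beta|B|+\Delta(T))/\ell_0$ such times. Adding the loss (10) from the gate gives the stated bound.

**I.i.d. streams.** Let $F$ be the common distribution function. The Dvoretzky–Kiefer–Wolfowitz inequality [15] states that $\Pr\{\|\widehat F_n-F\|_\infty>d\}\le2e^{-2nd^2}$. Hence, with probability at least $1-\epsilon$, we have $\|\widehat F_{t-1}-F\|_\infty\le d_t$ for every $t\ge2$.

Whether this inequality holds at time $t$ is determined by $\mathcal F^{t-1}$, and when it holds, $b_t\le\ell_0F(b_t)$. So $x_t+\sum_{s>t}\pi_s$, frozen at the first failure, is a nonnegative supermartingale starting from one. By Ville's inequality, it exceeds $1/\epsilon$ with probability at most $\epsilon$. Thus, with probability at least $1-2\epsilon$, all the bounds on $\widehat F_{t-1}$ hold and $b_t=b_t^*$ for every $t$. We work on this event.

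Given $\beta<\ell_0$, choose $\beta'\in(\beta,\ell_0)$, and let $u^\circ$ be the largest $u\in[0,1]$ with $u\le\beta'F(u)$. Either $u^\circ=0$ or $u^\circ<\ell_0F(u^\circ)$. In both cases $b_t\ge u^\circ$ for all large $t$.

The BH threshold $u_T=\beta|B_\beta(T)|/T$ satisfies $u_T=\beta\widehat F_T(u_T)$. At times when $u_T\le u^\circ$, all but a bounded number of BH's discoveries are virtual discoveries. At times when $u_T>u^\circ$,
$$
\beta'F(u_T)<u_T\le\beta F(u_T)+o(1).
$$
This forces $F(u_T)=o(1)$, and hence $|B_\beta(T)|=o(T)$. In either case, only $o(T)$ of BH's discoveries fail to be virtual discoveries.

Finally, the number of virtual discoveries withheld by the gate is nondecreasing in $T$, and by (10) its mean is at most $\Delta(T)$. Markov's inequality and the Borel–Cantelli lemma along $T=2^k$ show that it is $o(T)$ almost surely. ∎

## 7 Summary

We have determined the worst-case fraction of BH's discoveries that online FDR control can retain. The attainable profiles are, up to an arbitrarily small change of level, those below a nonincreasing convex function of area $\alpha$. The optimal fraction at equal levels is one half, and under marginal FDR control the optimal profile is $(1-\beta/\alpha)_+$. Alpha-death can therefore be avoided without changing the definition of the FDR.

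Three limitations remain. The stream may depend on its own past, but it may not react to the seed of the procedure. The lower bounds concern recovery of BH's own discoveries and use discrete super-uniform nulls, so other benchmarks could have different constants. We have also made no attempt to optimize the additive term or the cost of computing the forecaster.

## References

1. E. Aharoni and S. Rosset. Generalized α-investing: definitions, optimality results and application to public databases. *JRSS B*, 2014.
2. R. Ao, H. Chen, D. Simchi-Levi and F. Zhu. Online resource allocation with average budget constraints. arXiv:2402.11425.
3. Y. Benjamini and Y. Hochberg. Controlling the false discovery rate: a practical and powerful approach to multiple testing. *JRSS B*, 1995.
4. M. Castiglioni, A. Celli and C. Kroer. Online learning under budget and ROI constraints via weak adaptivity. arXiv:2302.01203.
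5. N. Cesa-Bianchi, Y. Mansour and G. Stoltz. Improved second-order bounds for prediction with expert advice. *Machine Learning*, 2007.
6. S. Chen and E. Arias-Castro. Sequential multiple testing. arXiv:1705.10190.
7. L. Fischer, Z. Xu and A. Ramdas. An online generalization of the (e-)Benjamini–Hochberg procedure. arXiv:2407.20683.
8. D. Foster and R. Stine. α-investing: a procedure for sequential control of expected false discoveries. *JRSS B*, 2008.
9. Y. Freund, R. Schapire, Y. Singer and M. Warmuth. Using and combining predictors that specialize. *STOC*, 1997.
10. B. Gang, W. Sun and W. Wang. Structure-adaptive sequential testing for online false discovery rate control. *JASA*, 2023.
11. Q. Hao, K. Zhou, F. Kong and H. Wei. A regret perspective on online multiple testing. arXiv:2605.13916.
12. A. Javanmard and A. Montanari. Online rules for control of false discovery rate and false discovery exceedance. *Annals of Statistics*, 2018.
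13. M. Kapralov and R. Panigrahy. Prediction strategies without loss. *NeurIPS*, 2011.
14. E. Katsevich and A. Ramdas. Simultaneous high-probability bounds on the false discovery proportion in structured, regression and online settings. *Annals of Statistics*, 2020.
15. P. Massart. The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Annals of Probability*, 1990.
16. Y. Nie and Y. Wu. Large-scale multiple testing: fundamental limits of false discovery rate control and compound oracle. arXiv:2302.06809.
17. A. Ramdas, F. Yang, M. Wainwright and M. Jordan. Online control of the false discovery rate with decaying memory. *NeurIPS*, 2017. arXiv:1710.00499.
18. A. Ramdas, T. Zrnic, M. Wainwright and M. Jordan. SAFFRON: an adaptive algorithm for online control of the false discovery rate. *ICML*, 2018.
19. Q. Rebjock, B. Kurt, T. Januschowski and L. Callot. Online false discovery rate control for anomaly detection in time series. *NeurIPS*, 2021.
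20. J. Storey. The positive false discovery rate: a Bayesian interpretation and the q-value. *Annals of Statistics*, 2003.
21. V. Vovk, A. Takemura and G. Shafer. Defensive forecasting. *AISTATS*, 2005.
22. Z. Xu and A. Ramdas. Dynamic algorithms for online multiple testing. arXiv:2010.13953.
23. T. Zrnic, D. Jiang, A. Ramdas and M. Jordan. The power of batching in multiple hypothesis testing. arXiv:1910.04968.
24. Moving-window FDP-guided adaptive online multiple testing. arXiv:2612.16292.
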